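# Quasipattern invasion fronts in all directions for the two-dimensional Swift–Hohenberg equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of planar fronts through which a steady quasipattern invades the homogeneous state of the Swift–Hohenberg equation near onset. The result covers the known quasipatterns with eightfold, tenfold, twelvefold and higher symmetry, every direction of propagation, and every speed from the linear spreading speed upwards. The Fourier module of a quasipattern is dense, so the front equation has small divisors and no spectral gap is available for a centre manifold reduction. We use the drift of the front to confine the small divisors to a single frequency, where they cost only a fixed power of a spatial weight. A monotonicity property of the amplitude equations then gives a right inverse of the linearisation. The construction of the fronts needs no Diophantine condition and excludes no further parameters.

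**MSC:** 35B36, 35B15, 35C07, 34C37, 52C23. **Keywords:** quasipatterns, invasion fronts, Swift–Hohenberg equation, small divisors.

## 1 Introduction

Quasipatterns are structures with long-range order but no translation symmetry. They are observed in Faraday experiments [CAL92, EF94] and serve as continuum models of quasicrystals. In simulations of such models, the ordered phase grows into the homogeneous one behind a moving interface [ASL14]. For periodic patterns, rigorous constructions of moving interfaces go back to [CE86]. For quasipatterns, to our knowledge, no such interface has been constructed in any pattern-forming PDE.

We solve this existence problem for the Swift–Hohenberg equation
$$\partial_tu=-(1+\Delta)^2u+\varepsilon^2u-u^3,\qquad x\in\mathbb R^2,\quad 0<\varepsilon\ll1. \tag{1.1}$$

### 1.1 Quasipatterns and formal amplitude system

Let $N\ge3$ and let $k_1,\dots,k_N\in\mathbb R^2$ be pairwise non-parallel unit vectors. Set $k_{-j}=-k_j$, $J=\{\pm1,\dots,\pm N\}$ and $\Gamma_0=\{k_j:j\in J\}$. The group $\Gamma$ generated by $\Gamma_0$ is free of some rank $n$, and we fix a basis $\gamma_1,\dots,\gamma_n$. For $\gamma=\sum m_i\gamma_i$, $p\in\mathbb T^n$ and $x\in\mathbb R^2$, put
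$$|\gamma|_*=|m|,\qquad \mathsf e_\gamma(p)=e^{im\cdot p},\qquad \iota(x)=(\gamma_1\cdot x,\dots,\gamma_n\cdot x).$$
Then $\mathsf e_\gamma(\iota(x))=e^{i\gamma\cdot x}$. Throughout, $s>n/2$, so that $H^s=H^s(\mathbb T^n)$ is an algebra of absolutely convergent Fourier series.

**Assumption 1.1.** The function $u_*=\varepsilon V_*\circ\iota$, with $V_*\in H^s$ real, is a steady solution of (1.1), and
$$\Big\|V_*-a\sum_{j\in J}\mathsf e_{k_j}\Big\|_{H^s}\le\delta,\qquad a=(6N-3)^{-1/2}.$$

Such solutions were obtained by Braaksma, Iooss and Stolovitch with a Nash–Moser scheme. We use the following part of their main theorem.

**Theorem 1.2** ([BIS17]). *Let $N\ge4$ and let $\Gamma_0$ consist of $2N$ equally spaced unit vectors. There are $s>n/2$ and a set $\mathcal E\subset(0,1)$ accumulating at $0$ such that, for $\varepsilon\in\mathcal E$, equation (1.1) has a quasipattern with $2N$-fold symmetry satisfying Assumption 1.1, with $\delta\to0$ as $\varepsilon\to0$.*

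A front moving in direction $d\in S^1$ with speed $\varepsilon c_0$ has the form
$$u(t,x)=\varepsilon V(\Xi,\iota(x)),\qquad \Xi=\varepsilon\, b\cdot x-\varepsilon^2t,\qquad b=d/c_0, \tag{1.2}$$
with $V\to V_*$ as $\Xi\to-\infty$ and $V\to0$ as $\Xi\to+\infty$. Let $\kappa$ be the Fourier variable dual to $\Xi$. Then (1.1) becomes
$$\mathcal F(V):=\Lambda V-\partial_\Xi V-V+V^3=0, \tag{1.3}$$
where $\Lambda$ is the multiplier with symbol
$$h(\kappa,\gamma)=\varepsilon^{-2}\big(1-|\gamma+\varepsilon\kappa b|^2\big)^2 .$$
Inserting $V_0=\sum_{j\in J}A_j(\Xi)\mathsf e_{k_j}$ with real $A_{-j}=A_j$ gives, to leading order,
$$D_jA_j''+A_j'+\mu_jA_j=0,\qquad \mu_j=1+3A_j^2-6\sum_{l=1}^NA_l^2,\qquad D_j=4(b\cdot k_j)^2. \tag{1.4}$$
We consider all $b$ in the compact polygon
$$\mathcal P=\{b\in\mathbb R^2:|b\cdot k_j|\le\tfrac14\text{ for all }j\}.$$
For $b\ne0$, this means $c_0\ge4\max_j|d\cdot k_j|$.

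### 1.2 General strategy and main challenges

Our starting point is the mechanism that Hilder and Jansen [HJ26] use for hexagonal and square lattices. They identify the neutral modes by intersecting the lines $\gamma+\mathbb Rd$ with the unit circle. There are infinitely many intersections, but the drift of the front opens a gap for every $\gamma$ that is not itself on the circle. In (1.3), the drift is the term $-i\kappa$ in the symbol $h-1-i\kappa$.

On a lattice, finitely many modes remain and one obtains a centre manifold. In the setting of Theorem 1.2, however, $\Gamma$ is dense. Infinitely many modes remain, and the numbers $h(0,\gamma)-1$ accumulate at zero. We replace the reduction by a right inverse of the linearised equation, built in three steps.

First, the drift makes the linearisations at $\Xi=\pm\infty$ invertible for every $\kappa\neq0$. Thus all small divisors sit at $\kappa=0$. We remove them by cancelling finitely many moments of the source, at the cost of a fixed power of $\Xi$.

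Second, the drift reduces the problem near the interface to a thin annulus of modes. There the coupling splits into blocks, all of which are principal submatrices of one matrix $\mathsf M(\Xi)$. We show that $\mathsf M$ is decreasing, which gives an a priori estimate for the adjoint equation.

Third, we glue these two constructions. Since the nonlinear remainder is quadratic, it regains the lost weight, and the contraction principle applies.

### 1.3 Main results of the paper

We show that

- every steady state satisfying Assumption 1.1 with $\varepsilon,\delta$ small is the wake of a front (1.2), for every $b\in\mathcal P$, see Theorem 5.2;
- each quasipattern of Theorem 1.2 with $\varepsilon$ small invades the homogeneous state in every direction $d$ and at every speed $c\ge4\varepsilon\max_j|d\cdot k_j|$, see Corollary 5.3;
- each of these quasipatterns is the uniform limit, as $t\to\infty$, of a quasiperiodic solution that tends to zero as $t\to-\infty$, see Corollary 5.3.

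**Remark 1.3.** The linear spreading speed of (1.1) is $c_{\rm lin}=\frac4{3\sqrt3}(\varrho+2)\sqrt{\varrho-1}$ with $\varrho=\sqrt{1+6\varepsilon^2}$, see [HJ26, Sec. 1.2]. Since $c_{\rm lin}^2/(16\varepsilon^2)=2(\varrho+2)^2/(9(\varrho+1))\ge1$, all speeds $c\ge c_{\rm lin}$ are covered in every direction.

### 1.4 Related results

Fronts with a periodic wake were constructed for rolls in [CE86, EW91], for Taylor vortices in [HS99], and for hexagons in [DSSS03, HJ26]. All these works use the discreteness of the Fourier lattice. A survey of front invasion is given in [AHS25].

Amplitude equations for quasipatterns appear in [MNT89]. Approximate steady quasipatterns were obtained in [IR10], and exact ones in [BIS17, Ioo19, IR22]. Melbourne, Rademacher, Rink and Zelik [MRRZ24, MRRZ25] construct time-dependent quasicrystals, including entire solutions emerging from zero, without identifying their limits as $t\to\infty$. Interfaces of quasicrystals have been studied numerically in [ASL14, SAKR18].

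Besides [HJ26], we borrow two classical tools. One is Hörmander's method of proving solvability from a positive commutator [Hör65]. The other is Hestenes' reflection [Hes41], which we use to cancel moments rather than to match derivatives. A separation of near-critical modes related to Lemma 2.4 is used for the steady problem in [BIS17].

### 1.5 Outline of the paper

Section 2 contains the spectral estimates, and Section 3 treats the amplitude system. The right inverse is constructed in Section 4 and the fronts in Section 5. Section 6 discusses what remains open.

Constants $C$ may depend on $\Gamma_0$, the basis of $\Gamma$, $s$, the orders of weights and derivatives, and the bound $Q$ introduced below. They do not depend on $\varepsilon,\delta\in(0,1]$, on $b\in\mathcal P$, or on the parameter $\lambda$ introduced next.

## 2 Spectral analysis

### 2.1 Function spaces and the effect of the drift

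For $\lambda\in[0,1]$, let $w_\lambda(\gamma)=(1+\lambda|\gamma|_*)^s$, and let $\mathcal H_\lambda$ have the norm $\|w_\lambda\hat V\|_{\ell^2(\Gamma)}$. Thus $\mathcal H_0=L^2(\mathbb T^n)$, while $\mathcal H_\lambda$ is $H^s$ with an equivalent norm for $\lambda>0$. Set
$$G=\Lambda+1-\partial_\Xi,\qquad\text{with symbol}\quad g=h+1-i\kappa .$$
With $\langle\Xi\rangle=(1+\Xi^2)^{1/2}$ and $M\in\mathbb Z$, define
$$Y^M_\lambda=\{f:\langle\Xi\rangle^Mf\in L^2(\mathbb R;\mathcal H_\lambda)\},\qquad X^M_\lambda=G^{-1}Y^M_\lambda,\qquad \|v\|_{X^M_\lambda}=\|Gv\|_{Y^M_\lambda}.$$
We drop $\lambda$ when it is fixed. The Fourier transform maps $Y^M$ onto $H^M(\mathbb R;\mathcal H_\lambda)$. Hence a scalar multiplier whose $\kappa$-derivatives of orders $0,\dots,|M|$ are bounded by $B$ has norm at most $CB$ on $Y^M$.

**Lemma 2.1.** *We have $|\partial_\kappa^jh|\le C(1+h)$ and $|\partial_\kappa^jg|\le C|g|$ for all $j$. For each $\sigma\in(0,1)$ there is $c_\sigma>0$ such that*
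$$|g(\kappa,\gamma)|\ge c_\sigma\varepsilon^{-1}\qquad\text{whenever }\big||\gamma|-1\big|\ge\sigma. \tag{2.1}$$

*Proof.* Write $h=\eta^2$, where $\eta=\varepsilon^{-1}(1-|k|^2)$ and $k=\gamma+\varepsilon\kappa b$. Then $|\partial_\kappa\eta|^2\le C|k|^2\le C(1+|\eta|)$, $|\partial_\kappa^2\eta|\le C$ and $\partial_\kappa^3\eta=0$. This gives the first claim.

Let $b_0=\max_{\mathcal P}|b|$. If $\varepsilon|\kappa|b_0\le\sigma/2$, then $||k|-1|\ge\sigma/2$, so $h\ge\sigma^2/(4\varepsilon^2)$. Otherwise $|g|\ge|\kappa|\ge\sigma/(2b_0\varepsilon)$. ∎

It follows that $1/g$, $\kappa/g$ and $(\partial_\kappa^jg)/g$ are bounded multipliers on every $Y^M$. By the Sobolev embedding in $\Xi$,
$$\|v\|_{Y^M}+\|v'\|_{Y^M}+\sup_\Xi\langle\Xi\rangle^M\|v(\Xi)\|_{\mathcal H_\lambda}\le C\|v\|_{X^M}. \tag{2.2}$$
For smooth $\phi(\Xi)$, Leibniz' rule gives $[G,\phi]=\sum_{j=1}^4\frac{(-i)^j}{j!}\phi^{(j)}(\partial_\kappa^jg)(-i\partial_\Xi)$. Therefore
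$$\|[G,\phi]v\|_{Y^{M'}}\le C\max_{1\le j\le4}\|\langle\Xi\rangle^{M'-M}\phi^{(j)}\|_\infty\,\|v\|_{X^M}. \tag{2.3}$$

### 2.2 The far-field operators

Fix $\tau\in(0,1]$ with $\tau<s-n/2$.

**Lemma 2.2.** *For $q\in H^s$ and $\lambda\in[0,1]$,*
$$\|w_\lambda qw_\lambda^{-1}-q\|_{\mathcal H_0\to\mathcal H_0}\le C\lambda^\tau\|q\|_{H^s}.$$
*In particular, multiplication by $q$ has norm at most $C\|q\|_{H^s}$ on $\mathcal H_\lambda$.*

*Proof.* Let $\lambda>0$. The matrix entries are $\hat q(\gamma-\gamma')(w_\lambda(\gamma)/w_\lambda(\gamma')-1)$. Put $t=\lambda|\gamma-\gamma'|_*/(1+\lambda|\gamma'|_*)$. Distinguishing $t\le\frac12$ from $t>\frac12$, we find
$$\Big|\frac{w_\lambda(\gamma)}{w_\lambda(\gamma')}-1\Big|\le C(t^\tau+t^s)\le C\lambda^\tau|\gamma-\gamma'|_*^\tau+\frac{C\lambda^s|\gamma-\gamma'|_*^s}{w_\lambda(\gamma')}.$$
By Young's inequality, the first term contributes at most $C\lambda^\tau\sum|\gamma|_*^\tau|\hat q(\gamma)|\le C\lambda^\tau\|q\|_{H^s}$. The second contributes at most $C\lambda^s\|q\|_{H^s}\|1/w_\lambda\|_{\ell^2}\le C\lambda^{s-n/2}\|q\|_{H^s}$. ∎

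Let $\ell_s=1+\lceil s/\tau\rceil$. We write $\ell=1$ if $\lambda=0$, and $\ell=\ell_s$ if $\lambda>0$.

**Lemma 2.3.** *Let $q\in H^s$ be real with $\|q\|_{H^s}\le Q$. For $\kappa\ne0$, the operator $S(\kappa)=\big(I+(q-2)g(\kappa,\cdot)^{-1}\big)^{-1}$ exists on $\mathcal H_\lambda$, and*
$$\|\partial_\kappa^jS(\kappa)\|_{\mathcal H_\lambda\to\mathcal H_\lambda}\le C(1+|\kappa|^{-1})^{\ell+j}.$$

*Proof.* Let $L=g(\kappa,\cdot)-2+q$. Since $L+i\kappa$ is self-adjoint on $\mathcal H_0$, we have $\|L^{-1}\|\le|\kappa|^{-1}$ there. Let
$$\lambda'=\min\{\lambda,c|\kappa|^{1/\tau}\},$$
with $c>0$ so small that Lemma 2.2 gives $\|w_{\lambda'}qw_{\lambda'}^{-1}-q\|\le|\kappa|/2$. Then $\|L^{-1}\|\le2/|\kappa|$ on $\mathcal H_{\lambda'}$. Hence $S=gL^{-1}=I+(2-q)L^{-1}$ has norm at most $C(1+|\kappa|^{-1})$ on $\mathcal H_{\lambda'}$.

By Lemmas 2.1 and 2.2, all $\kappa$-derivatives of $S^{-1}$ are uniformly bounded on this space. The derivative $\partial_\kappa^jS$ is a sum of products of such derivatives with at most $j+1$ factors $S$. Its norm on $\mathcal H_{\lambda'}$ is thus at most $C(1+|\kappa|^{-1})^{j+1}$. This settles $\lambda=0$.

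For $\lambda>0$, we return to $\mathcal H_\lambda$ using $w_{\lambda'}\le w_\lambda\le(\lambda/\lambda')^sw_{\lambda'}$ and $(\lambda/\lambda')^s\le C(1+|\kappa|^{-1})^{s/\tau}$. ∎

The norm is changed only once in this proof, so the additional loss does not grow with $j$.

### 2.3 Modes near the unit circle

A non-zero vector in the plane is a sum of two unit vectors in at most one way, up to order. Hence, for unit vectors $y,y'$,
$$y-y'=k_j+k_l\ne0\quad\Longrightarrow\quad(y,y')=(k_j,k_{-l})\ \text{ or }\ (k_l,k_{-j}). \tag{2.4}$$

**Lemma 2.4.** *There is $\sigma\in(0,1)$ such that $\Gamma^\sigma=\{\gamma\in\Gamma:||\gamma|-1|<\sigma\}$ splits into classes with two properties. Each class lies in a translate of $\Gamma_0$. If $\gamma,\gamma'$ belong to different classes, then $\gamma-\gamma'\notin\Gamma_0+\Gamma_0$.*

*Proof.* Choose disjoint open discs of equal radius centred at the $k_j$. If $\gamma$ lies in the disc around $k_j$, call $\gamma-k_j$ its offset. Points of $\Gamma^\sigma$ with the same offset form one class, and points outside the discs form singletons.

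Let $\gamma,\gamma'\in\Gamma^\sigma$ satisfy $\gamma-\gamma'=k_j+k_l\ne0$. If $\sigma$ is small, then (2.4) and compactness show that $\gamma$ lies in the disc around $k_j$, after possibly exchanging $j$ and $l$. Since $\gamma'-k_{-l}=\gamma-k_j$, the two points have the same offset. ∎

We fix this $\sigma$ and denote by $\Pi$ the projection onto the modes in $\Gamma^\sigma$.

## 3 Analysis of the amplitude system

We next construct a heteroclinic orbit of (1.4) along which the linearised nonlinearity is monotone. Let $q_0=3V_0^2$, and define the real symmetric matrix
$$\mathsf M(\Xi)=\big(\hat q_0(\Xi,k_j-k_l)\big)_{j,l\in J}.$$

**Proposition 3.1.** *There is $\rho>0$ such that, for every $D\in[0,\frac14]^N$, the system (1.4) has a smooth solution with the following properties, uniformly in $D$.*

*(a) $|A_j-a|\le Ce^{\Xi/4}$ for $\Xi\le0$, $|A_j|\le Ce^{-\Xi/4}$ for $\Xi\ge0$, and $|A_j^{(i)}|\le Ce^{-|\Xi|/4}$ for $i\ge1$.*

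*(b) $-\mathsf M'(\Xi)\ge0$ for all $\Xi$, and $-\mathsf M'(\Xi)\ge\rho I$ for $|\Xi|\le1$.*

*Proof.* We may assume that all $D_j>0$. The general case then follows from the uniform bounds and the Arzelà–Ascoli theorem. In this proof, indices run from $1$ to $N$. Put
$$z_*=\frac1{2N-1},\qquad z_j=3A_j^2,\qquad y_j=z_*-z_j,\qquad r_j=-\frac{A_j'}{A_j},$$
and let $\bar z=\sum z_j$, $\bar y=\sum y_j$ and $P=\sum r_jz_j$. Then
$$\mu_j=1+z_j-2\bar z=2\bar y-y_j,\qquad z_j'=-2r_jz_j,\qquad D_jr_j'=D_jr_j^2-r_j+\mu_j. \tag{3.1}$$

*Step 1: the unstable manifold.* Let $\pi_j(\nu)=D_j\nu^2+\nu+2z_*$. The eigenvalue problem at the equilibrium $(a,\dots,a)$ is $\pi_j(\nu)\alpha_j=4z_*\sum_l\alpha_l$. For $\operatorname{Re}\nu\ge0$ it is equivalent to
$$\sum_j4z_*/\pi_j(\nu)=1.$$
Taking imaginary parts shows that $\nu$ is real. On $[0,\infty)$ the left-hand side decreases from $2N$ to $0$. So there is exactly one root $\nu$. It is simple, and $0<\nu\le(4N-2)z_*=2$.

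Consider the branch $A_j=a-e^{\nu\Xi}/\pi_j(\nu)+O(e^{2\nu\Xi})$ of the unstable manifold. As $\Xi\to-\infty$, we have $r_j\to0^+$ and
$$\frac{r_j'}{r_j}\to\nu,\qquad\frac{\mu_j}{r_j}\to1+D_j\nu\le\frac32,\qquad\frac{r_j}{r_l}\to\frac{\pi_l(\nu)}{\pi_j(\nu)}\le\frac32 .$$
Hence, near $-\infty$ and for all $j,l$,
$$r_j'>0,\qquad r_j<2,\qquad\mu_j<2r_j,\qquad r_j<3r_l. \tag{3.2}$$

*Step 2: (3.2) holds on $\mathbb R$.* Suppose that (3.2) holds on a maximal interval $(-\infty,\Xi_0)$ with $\Xi_0<\infty$. The solution is bounded there, so it extends to $\Xi_0$. On $(-\infty,\Xi_0]$ we have $r_j>0$, $0<z_j<z_*$ and
$$0<\mu_j'=4P-2r_jz_j\le4P.$$
We show that all four inequalities are still strict at $\Xi_0$.

If $r_j'(\Xi_0)=0$, then $D_jr_j''=\mu_j'>0$ at $\Xi_0$. This contradicts $r_j'>0$ to the left of $\Xi_0$.

From $r_j'\ge0$ we obtain $\mu_j\ge r_j(1-r_j/4)$. Thus $(1-r_j/2)^2\ge1-\mu_j\ge\bar z$. Since $r_j\le2$, this gives
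$$r_j\le2-2\sqrt{\bar z}<2,\qquad r_j\le\frac{2\mu_j}{1+\sqrt{\bar z}}. \tag{3.3}$$

For the other two inequalities, we compare the $\mu_j$. We have $y_j=z_*\big(1-\exp(-2\int_{-\infty}^\Xi r_j)\big)$, so $r_j\le3r_l$ and concavity give $y_j\le3y_l$ for all $j,l$. Using $N\ge3$,
$$\mu_j-\mu_l=y_l-y_j\le\tfrac23y_l,\qquad\mu_l=y_l+2\sum_{i\ne l}y_i\ge\tfrac73y_l .$$
Therefore
$$\mu_j\le\tfrac97\mu_l. \tag{3.4}$$

Suppose that $\mu_l=2r_l$ at $\Xi_0$. Then $D_lr_l'\ge\mu_l/2$, and so $2r_l'\ge4\mu_l$. On the other hand, $\bar z\le Nz_*\le\frac35$ implies $\bar z/(1+\sqrt{\bar z})\le\frac{12}{35}$. By (3.3) and (3.4),
$$\mu_l'\le4P\le8\cdot\tfrac97\cdot\tfrac{12}{35}\,\mu_l<4\mu_l .$$
Thus $(2r_l-\mu_l)'>0$ at the first zero of $2r_l-\mu_l$, which is impossible.

Finally, suppose that $r_j=3r_l$ at $\Xi_0$, and put $\nu_i=r_i'/r_i$. Then $\nu_j\ge\nu_l\ge0$ at $\Xi_0$, and (3.1) gives $\mu_i/r_i=1+D_i(\nu_i-r_i)$. We claim that $\mu_l/r_l\le2\mu_j/r_j$. If $\nu_j\ge2$, this follows from $\mu_j/r_j\ge1$ and $\mu_l/r_l\le2$. If $\nu_j<2$, it follows from
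$$\mu_j/r_j\ge\tfrac12+\tfrac14\nu_j,\qquad\mu_l/r_l\le1+\tfrac14\nu_j .$$
Hence $3=r_j/r_l\le2\mu_j/\mu_l\le\frac{18}7$, a contradiction.

*Step 3: decay.* Since $\bar y\le\mu_j\le2\bar y$, (3.2) and (3.3) give $\bar y/2\le r_j\le4\bar y$. Thus $\bar y'=2P$ lies between $\bar y\bar z$ and $8\bar y\bar z$. As $\bar y+\bar z=Nz_*\in[\frac12,\frac35]$, we obtain
$$\tfrac12\le\big(\log(\bar y/\bar z)\big)'\le5 .$$
Translate the solution so that $\bar y(0)=\bar z(0)$. Then $\bar y\le e^{\Xi/2}$ for $\Xi\le0$ and $\bar z\le e^{-\Xi/2}$ for $\Xi\ge0$. Moreover, $P$ has a uniform positive lower bound on $[-1,1]$.

This proves the bounds on $A_j$ and gives $|\mu_jA_j|\le Ce^{-|\Xi|/4}$. Because $A_j'$ is bounded, (1.4) yields
$$A_j'(\Xi)=-\int_0^\infty e^{-t}(\mu_jA_j)(\Xi-D_jt)\,dt .$$
Differentiating this formula repeatedly proves the rest of (a) by induction.

*Step 4: monotonicity.* By (2.4), the entry of $\mathsf M$ at $(j,j)$ is $2\bar z$, the entry at $(j,-j)$ is $z_j$, and the entries at $(j,\pm l)$ with $l\neq j$ are $6A_jA_l$. The matrix commutes with the exchange $j\leftrightarrow-j$. On odd vectors it is diagonal with entries $2\bar z-z_j$, so there $-\mathsf M'\ge2P$.

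On even vectors it acts by
$$(\mathsf M\zeta)_j=(2\bar z+z_j)\zeta_j+12\sum_{l\ne j}A_jA_l\zeta_l .$$
For $\zeta\in\mathbb R^N$, set $\omega_j=\sqrt{r_jz_j}\,\zeta_j$ and $\theta_{jl}=\sqrt{r_j/r_l}+\sqrt{r_l/r_j}$. By (3.2), $2\le\theta_{jl}\le4/\sqrt3<\frac73$. Differentiation gives
$$-\zeta\cdot\mathsf M'\zeta=4P|\zeta|^2+2\sum_j\omega_j^2+4\sum_{j\ne l}\theta_{jl}\omega_j\omega_l .$$
Let $\omega_+$ and $\omega_-$ be the sums of the positive and of the negative parts of the $\omega_j$. By Cauchy–Schwarz, $(\omega_++\omega_-)^2\le P|\zeta|^2$. Separating pairs of equal and opposite sign, we find
$$\begin{aligned}-\zeta\cdot\mathsf M'\zeta&\ge4P|\zeta|^2+2\omega_+^2+2\omega_-^2-\tfrac{56}3\omega_+\omega_-\\&\ge4P|\zeta|^2-\tfrac{11}3(\omega_++\omega_-)^2\ \ge\ \tfrac13P|\zeta|^2 .\end{aligned}$$
Together with Step 3, this proves (b). ∎

For $b\in\mathcal P$ we have $D_j\le\frac14$. From now on, $V_0$ and $q_0$ refer to the solution of Proposition 3.1.

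## 4 A right inverse for the linearisation

Call a real function $q\in C(\mathbb R;H^s)$ *admissible* if there are $q_\pm\in H^s$ with
$$\|q_\pm\|_{H^s}\le Q,\qquad\|q(\Xi)-q_\pm\|_{H^s}\le Qe^{-|\Xi|/4}\quad\text{for }\pm\Xi\ge0 .$$
The constant $Q$ is fixed so large that $q_0$ and the potential used in Section 5 are admissible. We study
$$\mathcal L_q=G-2+q=\Lambda-\partial_\Xi-1+q,$$
which is bounded from $X^M_\lambda$ to $Y^M_\lambda$.

### 4.1 Solvability in $L^2$

**Lemma 4.1.** *For small $\varepsilon$, the operator $\mathcal L_{q_0}$ has a linear right inverse $T_{\rm c}:Y^1_0\to X^0_0$ of norm at most $C$.*

*Proof.* Here $\lambda=0$, and $\|\cdot\|$ is the norm of $Y^0$. Write $\mathcal L^*=\partial_\Xi+B$ with $B=\Lambda-1+q_0$. For $W\in X^0$, Plancherel's theorem gives $\operatorname{Re}\langle W',\Lambda W\rangle=0$. An integration by parts then yields
$$\|\mathcal L^*W\|^2=\|W'\|^2+\|BW\|^2-\langle q_0'W,W\rangle. \tag{4.1}$$

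The Fourier support of $q_0'(\Xi)$ lies in $\Gamma_0+\Gamma_0$. By Lemma 2.4, the operator $\Pi q_0'(\Xi)\Pi$ is therefore block diagonal, and each block is a principal submatrix of $\mathsf M'(\Xi)$. Proposition 3.1(b) gives
$$-\langle q_0'\Pi W,\Pi W\rangle\ge\rho\|\Pi W\|^2_{L^2((-1,1);\mathcal H_0)} .$$
Since $|q_0'|\le C\langle\Xi\rangle^{-2}$, it follows that
$$-\langle q_0'W,W\rangle\ge\rho\|W\|^2_{L^2((-1,1);\mathcal H_0)}-C\|W\|_{Y^{-1}}\|(I-\Pi)W\|_{Y^{-1}}. \tag{4.2}$$

By Lemma 2.1, the multiplier $(I-\Pi)/\bar g$ and its $\kappa$-derivative are $O(\varepsilon)$. Hence
$$\|(I-\Pi)W\|_{Y^{-1}}\le C\varepsilon\|G^*W\|_{Y^{-1}}\le C\varepsilon\big(\|\mathcal L^*W\|+\|W\|_{Y^{-1}}\big). \tag{4.3}$$
Hardy's inequality gives $\|W\|_{Y^{-1}}^2\le C\|W'\|^2+C\|W\|^2_{L^2((-1,1);\mathcal H_0)}$. Combining this with (4.1)–(4.3) and taking $\varepsilon$ small, we obtain
$$\|W\|_{Y^{-1}}\le C\|\mathcal L^*W\| .$$

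For $f\in Y^1$, the functional $\mathcal L^*W\mapsto\langle W,f\rangle$ is thus well defined, with norm at most $C\|f\|_{Y^1}$. Let $v$ be its Riesz representative in the closure of $\mathcal L^*X^0$ in $Y^0$. Then $v$ depends linearly on $f$, and $Gv=f+(2-q_0)v$. Therefore $\|v\|_{X^0}\le C\|f\|_{Y^1}$, and we set $T_{\rm c}f=v$. ∎

### 4.2 Solving in the far field

Fix a smooth function $\psi$ with $\psi=1$ on $(-\infty,0]$ and $\psi=0$ on $[1,\infty)$.

**Lemma 4.2.** *Let $q$ be admissible, $\lambda\in[0,1]$ and $M\ge0$. There is a linear operator $R:Y^{M+\ell}\to X^M$ of norm at most $C$ such that*
$$\mathcal L_qR=I+K,\qquad\|Kf\|_{Y^{M'}}\le C_{M'}\|f\|_{Y^\ell}\quad\text{for every }M'\ge0 .$$

*Proof.* We treat $f$ supported in $\Xi\le0$. The other half-line is treated in the same way, with $q_+$ and $\psi(-\Xi)$, and the two results are added.

Choose $\alpha_1,\dots,\alpha_{M+\ell}$ solving the Vandermonde system $\sum_r\alpha_rr(-r)^j=-1$ for $0\le j<M+\ell$, and put
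$$\tilde f(\Xi)=f(\Xi)+\sum_r\alpha_rf(-\Xi/r).$$
Then $\tilde f=f$ on $\Xi<0$, and $f\mapsto\tilde f$ is bounded on each $Y^{M'}$. Moreover, $\int\Xi^j\tilde f\,d\Xi=0$ for $j<M+\ell$.

The Fourier transform $F$ of $\tilde f$ thus belongs to $H^{M+\ell}(\mathbb R;\mathcal H_\lambda)$, and $F^{(j)}(0)=0$ for $j<M+\ell$. Iterating Hardy's inequality gives
$$\big\||\kappa|^{-i}F^{(k)}\big\|_{L^2}\le C\|F^{(k+i)}\|_{L^2},\qquad k+i\le M+\ell .$$
Let $S$ be the operator of Lemma 2.3 for $q_-$. Leibniz' rule, with $i=\ell+j$ in the term $(\partial_\kappa^jS)F^{(k)}$, yields
$$\|SF\|_{H^{M''}}\le C\|F\|_{H^{M''+\ell}},\qquad0\le M''\le M .$$
No singular term arises at $\kappa=0$, because $F$ is a limit in $H^{M+\ell}$ of functions vanishing near $0$.

Define $v$ by $\widehat{Gv}=SF$. Then $(G-2+q_-)v=\tilde f$ and $\|v\|_{X^{M''}}\le C\|f\|_{Y^{M''+\ell}}$. Set $Rf=\psi v$. By (2.3), $R$ is bounded, and
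$$Kf=\mathbf 1_{(0,1)}\psi\tilde f+[G,\psi]v+\psi(q-q_-)v .$$
The first two terms are supported in $[0,1]$, and the third has an exponentially decaying coefficient. Their norms in $Y^{M'}$ are therefore at most $C_{M'}(\|f\|_{Y^0}+\|v\|_{X^0})\le C_{M'}\|f\|_{Y^\ell}$. ∎

### 4.3 Gluing

**Lemma 4.3.** *In the setting of Lemma 4.2, let $M'\ge M+\ell$ and let $\tilde T:Y^{M'}\to X^{M+\ell}$ be bounded. Put $E=\mathcal L_q\tilde T-I$, and assume that $\|KE\|_{Y^{M'}\to Y^{M'}}\le\frac12$. Then*
$$T=R-(\tilde T-RE)(I-KE)^{-1}K:\ Y^{M+\ell}\to X^M$$
*is a right inverse of $\mathcal L_q$, of norm at most $C(1+\|\tilde T\|)$.*

*Proof.* The operator $E$ is bounded from $Y^{M'}$ to $Y^{M+\ell}$, so every factor in $T$ is bounded. Since $\mathcal L_q(\tilde T-RE)=I-KE$, we have $\mathcal L_qT=I+K-K=I$. ∎

**Proposition 4.4.** *For each $M\ge0$ there are $\varepsilon_1,\delta_1>0$ with the following property. If $\varepsilon<\varepsilon_1$, $q$ is admissible and $\sup_\Xi\|q-q_0\|_{H^s}\le\delta_1$, then $\mathcal L_q$ has a linear right inverse $T:Y_1^{M+\ell_s}\to X_1^M$ of norm at most $C$.*

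*Proof.* Put $M_1=M+\ell_s$. We apply Lemma 4.3 twice, each time with $M'=M_1+1$.

*Step 1: decay in $\Xi$.* Take $\lambda=0$ and $q=q_0$, with $M_1$ in place of $M$. For $\beta\in(0,1]$, let $\chi_\beta=\psi(\langle\Xi\rangle^\beta-2)$. This function has compact support and equals $1$ where $\langle\Xi\rangle\le2^{1/\beta}$. It satisfies $|\chi_\beta^{(j)}|\le C\beta\langle\Xi\rangle^{-1}$ for $1\le j\le4$.

The operator $\tilde T=\chi_\beta T_{\rm c}$ maps $Y^{M'}$ to $X^{M_1+1}$, with a bound that depends on $\beta$ but not on $\varepsilon$ or $b$. Its error is
$$Ef=(\chi_\beta-1)f+[G,\chi_\beta]T_{\rm c}f .$$
By (2.3) and Lemma 4.1, $\|Ef\|_{Y^1}\le C\beta\|f\|_{Y^2}$. Since $\ell=1$ here, Lemma 4.2 gives $\|KE\|\le C\beta$. Fixing $\beta$ small, we obtain a uniformly bounded right inverse $T_0:Y_0^{M_1+1}\to X_0^{M_1}$ of $\mathcal L_{q_0}$.

*Step 2: regularity on $\mathbb T^n$.* Now take $\lambda>0$ and the given $q$. The operator $\tilde T=w_\lambda^{-1}T_0w_\lambda$ maps $Y_\lambda^{M_1+1}$ to $X_\lambda^{M_1}$, with the same norm as $T_0$. Since $w_\lambda$ commutes with $G$,
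$$E=w_\lambda^{-1}\big(w_\lambda qw_\lambda^{-1}-q_0\big)T_0w_\lambda .$$
By Lemma 2.2, its norm from $Y_\lambda^{M_1+1}$ to $Y_\lambda^{M_1}$ is at most $C(\lambda^\tau+\delta_1)$. The constants in Lemma 4.2 do not depend on $\lambda$, so $\|KE\|\le\frac12$ for suitable fixed $\lambda,\delta_1>0$. Lemma 4.3 gives $T$. As $\lambda$ is now fixed, the norms of $\mathcal H_\lambda$ and $\mathcal H_1$ are uniformly equivalent. ∎

The operator $\mathcal L_q$ commutes with complex conjugation. After taking real parts, we may therefore assume that $T$ maps real functions to real functions.

## 5 Quasipattern interfaces

In this section $\lambda=1$, and $V_*$ satisfies Assumption 1.1.

### 5.1 An approximate front

By (2.4), three elements of $\Gamma_0$ add up to a unit vector only if two of them are opposite. Hence
$$V_0^3=\sum_{j\in J}(1-\mu_j)A_j\mathsf e_{k_j}+\sum_{|\gamma|\ne1}\mathsf n_\gamma(A)\mathsf e_\gamma ,$$
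where $\mu_{-j}=\mu_j$, the last sum is finite, and the $\mathsf n_\gamma$ are homogeneous cubic polynomials. Put
$$V_1=-\varepsilon^2\sum_{|\gamma|\ne1}\frac{\mathsf n_\gamma(A)}{(1-|\gamma|^2)^2}\mathsf e_\gamma,\qquad\tilde V=V_0+V_1 .$$
A superscript $-$ denotes the limit as $\Xi\to-\infty$. We define
$$Z=V_*-\tilde V^-,\qquad V_{\rm app}=\tilde V+\psi Z .$$
Then $V_{\rm app}$ tends to $V_*$ at $-\infty$ and to $0$ at $+\infty$, at the rate $e^{-|\Xi|/4}$.

**Lemma 5.1.** *We have $\|V_{\rm app}-V_0\|_{H^s}\le C(\varepsilon+\delta)$ and $\|\mathcal F(V_{\rm app})\|_{H^s}\le C(\varepsilon+\delta)e^{-|\Xi|/4}$.*

*Proof.* Assumption 1.1 gives $\|Z\|_{H^s}\le\delta+C\varepsilon^2$, which implies the first bound. Let $\Lambda_0$ have the symbol $h(0,\gamma)$. The steady equation reads $\Lambda_0V_*=V_*-V_*^3$, and by construction $\Lambda_0\tilde V^-=V_0^--(V_0^-)^3$. Thus $\|\Lambda_0Z\|_{H^s}\le C\delta$.

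We split the residual as
$$\mathcal F(V_{\rm app})=\mathcal F(\tilde V)+(\Lambda-\partial_\Xi-1)(\psi Z)+\big((\tilde V+\psi Z)^3-\tilde V^3\big).$$
On the mode $k_j$, the operator $\Lambda$ acts as $(2i\,b\cdot k_j\,\partial_\Xi+\varepsilon|b|^2\partial_\Xi^2)^2=-D_j\partial_\Xi^2+O(\varepsilon)$. By (1.4) and the choice of $V_1$, the terms of order one in $\mathcal F(\tilde V)$ cancel. So $\mathcal F(\tilde V)$ is a trigonometric polynomial whose coefficients are $\varepsilon$ times polynomials in $A,\dots,A^{(4)}$ with bounded coefficients.

For the second term, we use
$$\Lambda(\psi Z)=\sum_{j=0}^4\frac{(-i)^j}{j!}\psi^{(j)}\,\partial_\kappa^jh(0,\cdot)Z .$$
By Lemma 2.1, each $\partial_\kappa^jh(0,\cdot)Z$ is $O(\varepsilon+\delta)$ in $H^s$. The third term contains a factor $Z$.

Proposition 3.1(a) now shows that the $\Xi$-derivative of each of the three terms is bounded in $H^s$ by $C(\varepsilon+\delta)e^{-|\Xi|/4}$. Finally, $\mathcal F(V_{\rm app})$ tends to $\mathcal F(V_*)=0$ at $-\infty$ and to $\mathcal F(0)=0$ at $+\infty$. Integrating from either end proves the second bound. ∎

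### 5.2 Existence of the fronts

**Theorem 5.2.** *Fix $N\ge3$ pairwise non-parallel unit vectors $k_1,\dots,k_N$, a number $s>n/2$, and $M\in\mathbb N$. There are $\varepsilon_0,\delta_0,C>0$ such that the following holds whenever $V_*$ satisfies Assumption 1.1 with $\varepsilon<\varepsilon_0$ and $\delta<\delta_0$.*

*For every $b\in\mathcal P$ there is a real $V\in C(\mathbb R;H^s)$ such that*
$$u(t,x)=\varepsilon V(\varepsilon\,b\cdot x-\varepsilon^2t,\iota(x))$$
*is a smooth bounded solution of (1.1) on $\mathbb R\times\mathbb R^2$, and*
$$\|V(\Xi)-V_*\|_{H^s}\le C\langle\Xi\rangle^{-M}\quad(\Xi\le0),\qquad\|V(\Xi)\|_{H^s}\le C\langle\Xi\rangle^{-M}\quad(\Xi\ge0).$$
*Moreover, with the amplitudes of Proposition 3.1 and uniformly in $(t,x)$,*
$$u(t,x)=2\varepsilon\sum_{j=1}^NA_j(\varepsilon\,b\cdot x-\varepsilon^2t)\cos(k_j\cdot x)+O(\varepsilon^2+\varepsilon\delta).$$

*Proof.* We may assume $M\ge\ell_s$. The potential $q=3V_{\rm app}^2$ is admissible, with $q_-=3V_*^2$ and $q_+=0$. By Lemma 5.1, $\|q-q_0\|_{H^s}\le C(\varepsilon+\delta)$. Hence Proposition 4.4 provides a right inverse $T$ of $\mathcal L_q$.

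The function $V=V_{\rm app}+Tf$ solves (1.3) if
$$f=\Phi(f):=-\mathcal F(V_{\rm app})-3V_{\rm app}(Tf)^2-(Tf)^3 .$$
By (2.2), the algebra property of $H^s$, and $2M\ge M+\ell_s$,
$$\|v_1v_2\|_{Y^{M+\ell_s}}\le C\|v_1\|_{X^M}\|v_2\|_{X^M}.$$
The same estimate holds for products of three factors. Therefore, on the real ball of radius $r\le1$ in $Y^{M+\ell_s}$,
$$\|\Phi(f)\|\le C_1(\varepsilon+\delta)+Cr^2,\qquad\|\Phi(f_1)-\Phi(f_2)\|\le Cr\|f_1-f_2\| .$$
For $r=2C_1(\varepsilon+\delta)$ and small $\varepsilon,\delta$, the map $\Phi$ is a contraction of this ball. Its fixed point satisfies, by (2.2),
$$\|V(\Xi)-V_{\rm app}(\Xi)\|_{H^s}\le C(\varepsilon+\delta)\langle\Xi\rangle^{-M}.$$
This gives all the stated estimates.

It remains to return to (1.1). The functions $V$ and $V^3$ are bounded and continuous with values in $H^s$. Their Fourier series thus converge absolutely and locally uniformly after the substitution (1.2). Equation (1.3) holds for each mode, so summation shows that $u$ solves (1.1) in the sense of distributions. Since $u$ is bounded, it is smooth by parabolic regularity. ∎

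**Corollary 5.3.** *Let $N\ge4$, let $\varepsilon\in\mathcal E$ be sufficiently small, and let $u_*$ be the $2N$-fold quasipattern of Theorem 1.2.*

*(a) For every $d\in S^1$ and every $c\ge4\varepsilon\max_j|d\cdot k_j|$, in particular for every $c\ge c_{\rm lin}$, equation (1.1) has a solution $u=U(d\cdot x-ct,x)$. The profile $U$ is quasiperiodic in its second argument, and*
$$\lim_{\xi\to-\infty}\sup_x|U(\xi,x)-u_*(x)|=0,\qquad\lim_{\xi\to+\infty}\sup_x|U(\xi,x)|=0 .$$

*(b) Equation (1.1) has an entire, spatially quasiperiodic solution that converges uniformly to $0$ as $t\to-\infty$ and to $u_*$ as $t\to+\infty$.*

*Proof.* By Theorem 1.2, the hypotheses of Theorem 5.2 hold for small $\varepsilon\in\mathcal E$. Take $b=\varepsilon d/c$ for (a) and $b=0$ for (b). ∎

## 6 Discussion

The existence of the steady quasipattern is the only point at which parameters are excluded. Once it is given, the fronts exist for all $b\in\mathcal P$. Three questions remain open.

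**Slower fronts.** For $b\notin\mathcal P$, the linearisation of (1.4) at zero has non-real eigenvalues, and the proof of Proposition 3.1 breaks down. We do not know whether quasipattern fronts exist at these speeds, all of which lie below $c_{\rm lin}$.

**Rate of convergence.** Theorem 5.2 gives algebraic convergence of any prescribed order $M$, with $\varepsilon_0$ and $\delta_0$ depending on $M$. We do not prove exponential convergence or uniqueness.

**Stability.** We make no claim about stability or selection. For the cubic nonlinearity in (1.1), the quasipatterns are already unstable to rolls in the amplitude equations. It would be interesting to verify the analogue of Proposition 3.1(b) in models with stable quasicrystals, such as the one in [ASL14].
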